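\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumptions}[equation]{Assumptions}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\newcommand{\OO}{\mc{O}}
\newcommand{\I}{\mc{I}}
\newcommand{\LL}{\mc{L}}
\newcommand{\RR}{\mc{R}}
\newcommand{\E}{\mc{E}}
\newcommand{\F}{\mc{F}}
\newcommand{\G}{\mc{G}}
\newcommand{\M}{\mc{M}}
\newcommand{\N}{\mc{N}}
\newcommand{\PP}{\mc{P}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\qgr}{\operatorname{qgr-\negmedspace}}
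\newcommand{\Qgr}{\operatorname{Qgr-\negmedspace}}
\newcommand{\sTor}{\operatorname{\mc{T}\!\mathit{or}}}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\ind}[1]{\langle #1\rangle}
\newcommand{\naive}{na{\"\i}ve}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gld}{gld}

\begin{document}
\title{Na{\"\i}ve Noncommutative Blowups at Subschemes of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rogalski and Stafford showed that the \naive\ blowup $R$ of a projective variety $X$
at a suitably generic zero-dimensional subscheme $Z$ is noetherian, and described its
module category. We remove the restriction on $\dim Z$. For any $Z$ of codimension at
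least two that meets each orbit of the given automorphism finitely often, we find a
necessary and sufficient condition for the \naive\ blowups at $Z$ to be noetherian, and
we extend the structure theory to these algebras. The condition holds for every such
subscheme of $\mb{P}^d$ when the automorphism is generic, and for every such subscheme
of a complex abelian variety when it is a translation with dense orbits.

We also prove that the cohomological dimension of $\Qgr R$ is exactly $\dim X$, as is
its global dimension when $X$ is smooth. For zero-dimensional $Z$ this was conjectured
by Rogalski and Stafford.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}

A \naive\ blowup is the algebra that results from twisting the Rees construction by an
automorphism. Building on examples from \cite{Ro}, these algebras were defined for a
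closed point in \cite{KRS} and for a zero-dimensional subscheme in \cite{RS}. They have
since been used to classify noncommutative surfaces \cite{RS2}, extended to a larger
class of algebras on surfaces \cite{Si2} and characterized through their point modules
\cite{NS}. In all of this work, and in all other work that we know of, the centre of the
blowup is zero-dimensional. This paper treats centres of any dimension. We start with the
notation needed to state the results.

Let $X$ be an integral projective scheme of dimension $d$ over an algebraically closed
field $k$, with an automorphism $\sigma$, and write $\F^\sigma=\sigma^*\F$. A
\emph{subvariety} is an integral closed subscheme. Let $\LL$ be an invertible sheaf and
let $Z\neq X$ be a closed subscheme with ideal sheaf $\I$. Put $Z_i=\sigma^{-i}(Z)$ and
\[
\I_{m,n}=\I^{\sigma^m}\I^{\sigma^{m+1}}\cdots\I^{\sigma^{n-1}},\qquad
\LL_{m,n}=\LL^{\sigma^m}\otimes\cdots\otimes\LL^{\sigma^{n-1}},\qquad
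\I_n=\I_{0,n},\qquad \LL_n=\LL_{0,n}.
\]
The sheaves $\RR_n=\I_n\otimes\LL_n$ form a bimodule algebra $\RR$, and the \emph{\naive\
blowup algebra} is its ring of sections
\[
R=R(X,Z,\LL,\sigma)=\bigoplus_{n\geq0}\HH^0(X,\RR_n).
\]
A sequence of sheaves $\{\G_n\}$ is \emph{ample} if, for each coherent $\F$ and $n\gg0$,
the sheaf $\F\otimes\G_n$ is globally generated and has no higher cohomology. The sheaf
$\LL$ is \emph{$\sigma$-ample} if $\{\LL_n\}$ is ample.

As usual, $\Qgr R$ is the category of graded right $R$-modules modulo torsion, $\qgr R$ is
its subcategory of noetherian objects and $\pi$ is the quotient functor. We write
$\HH^i(\N)=\Ext^i(\pi(R),\N)$. The \emph{cohomological dimension} $\cd(\Qgr R)$ is the
supremum of the $i$ with $\HH^i\neq0$, and the \emph{global dimension} $\gld(\Qgr R)$ is
the supremum of the $i$ with $\Ext^i\neq0$. A \emph{point module in $\qgr R$} is the image
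of a graded factor $M$ of $R$ with $\dim_kM_n=1$ for $n\gg0$.

The hypothesis of \cite{RS} is that the orbit of each point of $Z$ is \emph{critically
dense}, meaning that it is infinite and all its infinite subsets are dense. Here is our
replacement.

\begin{definition}\label{sat-defn}
The subscheme $Z$ is \emph{right saturating} if for each subvariety $Y\subseteq X$ there
are an integer $m\geq 0$ and a dense open subset $U\subseteq Y$ such that
\[
\sTor_1^X(\OO_Y,\ \OO_X/\I_{m,n})\big|_U=0\qquad\text{for all } n\geq m.
\]
It is \emph{saturating} if it is right saturating for both $\sigma$ and $\sigma^{-1}$. It
is \emph{wandering} if each point of $X$ lies on only finitely many $Z_i$, $i\in\mb{Z}$.
\end{definition}

Saturating subschemes are wandering, and when $\dim Z=0$ and $d\geq2$ the definition agrees
with that of \cite{RS} (see Remark~\ref{zero-dim}).

\begin{theorem}\label{mainthm}
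Let $\LL$ be $\sigma$-ample and let $Z$ be a non-empty saturating subscheme of $X$, of any
codimension $c\geq2$. Then $R=R(X,Z,\LL,\sigma)$ has the following properties.
\begin{enumerate}
\item $R$ is a noetherian domain, and $\qgr R\simeq\qgr\RR$ does not depend on $\LL$.
\item The objects of dimension less than $c$ in $\qgr R$ form a category equivalent to that
of the coherent sheaves on $X$ with support of dimension less than $c$. The bound $c$
cannot be raised.
\item The simple objects of $\qgr R$ are its point modules, and they correspond bijectively
to the closed points of $X$.
\item $\cd(\Qgr R)=\dim X$. Moreover, $\gld(\Qgr R)=\dim X$ if $X$ is smooth and
$\gld(\Qgr R)=\infty$ otherwise.
\item Some factor $\N$ of $\pi(R)$ has $\dim_k\HH^1(\N)=\infty$; if $\dim Z=0$ one may take
$\N=\pi(R)$. Thus $R$ fails the condition $\chi$ of \cite{AZ} and has no balanced dualizing
complex.
\item For every non-empty open affine $U\subset X$, the finitely generated
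$R\otimes_k\OO_X(U)$-module $\RR(U)$ is not generically flat over $\OO_X(U)$. Thus $R$ is
strongly noetherian on neither side.
\item No scheme locally of finite type parametrizes the point modules in $\qgr R$. If
$R_1\neq0$, the same is true of the point modules of $R$.
\end{enumerate}
\end{theorem}

For $c=d$ this contains \cite[Theorem~1.1]{RS}, and part~(4) is new even there. The bounds
$d-1\leq\cd\leq d$ and, for smooth $X$, $d\leq\gld\leq d+1$ are given in \cite[Theorem~6.9]{RS}
and the paragraph following its proof, where it is conjectured that both dimensions equal $d$.

Parts (1)--(7) are proved in Theorem~\ref{ampleness}, Theorem~\ref{small-equiv} (with
Proposition~\ref{H1}), Corollary~\ref{simples}, Theorem~\ref{dimensions},
Proposition~\ref{H1}, Theorem~\ref{flatness} and Theorem~\ref{param}, respectively.

The hypothesis of the theorem is the correct one, in the following sense. The wandering
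assumption below generalizes the standing assumption of \cite{RS} that the points of $Z$
have infinite order.

\begin{theorem}\label{iff}
Suppose that $X$ carries a $\sigma$-ample sheaf and that $Z$ is wandering, with
$\codim Z\geq2$. The following are equivalent:
\begin{enumerate}
\item $Z$ is saturating;
\item $\RR$ is noetherian;
\item $R(X,Z,\LL,\sigma)$ is noetherian for every $\sigma$-ample $\LL$;
\item $R(X,Z,\LL,\sigma)$ is noetherian for some $\LL$ such that $\I\otimes\LL$ is globally
generated.
\end{enumerate}
\end{theorem}

Definition~\ref{sat-defn} is modelled on work of Sierra \cite{Si1} on idealizer rings. She
calls two subschemes \emph{homologically transverse} if all the higher $\sTor$ sheaves of
their structure sheaves vanish, and calls $\{Z_i\}$ \emph{critically transverse} if each
closed subscheme is homologically transverse to all but finitely many $Z_i$. This is the
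obvious candidate for our hypothesis, but it is too weak: Example~\ref{skew} gives a
critically transverse pair of skew lines in $\mb{P}^3$ whose \naive\ blowup is not
noetherian. Nevertheless, saturating subschemes are plentiful. Theorem~\ref{criterion}
identifies all of them when $\sigma$ is a general element of a semiabelian variety acting
with finitely many orbits, and it has the following consequence.

\begin{corollary}\label{examples}
Theorem~\ref{mainthm} applies to \emph{every} non-empty closed subscheme $Z$ of codimension
at least two, and every ample $\LL$, in each of these situations:
\begin{enumerate}
\item $X$ is an abelian variety, $\operatorname{char}k=0$ and $\sigma$ is translation by a
point that generates a dense subgroup;
\item $X=\mb{P}^d$ and $\sigma\in\mathrm{PGL}_{d+1}(k)$ is generic over an algebraically
closed field of definition of $Z$.
\end{enumerate}
\end{corollary}

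As in \cite{RS}, the heart of the matter is the ampleness of $\{\RR_n\}$. The proof given
there counts the points separated by $\LL_n$ and uses a regularity bound for sheaves that
are locally free off a set of dimension at most two. Neither tool is available in general.
We instead prove first that $\RR$ is noetherian, and then use its module theory to run an
induction in the style of the Nakai--Moishezon criterion. The sparse sets of \cite{RS}
survive in the form of a density theorem from \cite{BGT}. The computation of the two
dimensions uses the classical filtration of an injective resolution by dimension of support
\cite[Chapter~IV]{Ha}. The arguments of Section~\ref{flat-sect} are adapted from \cite{KRS,RS}.

Three things are left open. We do not know whether global generation can be replaced by
$\sigma$-ampleness in Theorem~\ref{iff}(4), whether $\HH^1(\pi(R))$ itself is always infinite
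dimensional when $\dim Z>0$, or whether Theorem~\ref{criterion} extends to groups with a
unipotent part.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions and the noetherian property}\label{defs}

In this section we describe $\RR$-modules concretely and determine when $\RR$ is noetherian.
No condition is imposed on $\LL$ or on $\codim Z$ unless it is stated. The opposite of $\RR$
is the bimodule algebra of $(X,\sigma(Z),\LL^{\sigma^{-1}},\sigma^{-1})$ \cite[Lemma~2.9]{KRS},
and $\sigma$-ampleness is left-right symmetric \cite{Ke}, so we need only work on the right.

By a \emph{module} we mean a sequence $\M=(\M_n)_{n\geq0}$ of quasi-coherent sheaves with
unital, associative, $\OO_X$-linear maps $\M_n\otimes\I_{n,p}\to\M_p$ for $n\leq p$. The rule
$\M\mapsto\bigoplus\M_n\otimes\LL_n$ identifies these with the non-negatively graded right
$\RR$-modules \cite[Section~2]{RS}. In particular, the category does not depend on $\LL$.

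For a coherent sheaf $\F$, let $\F\ind{m}$ be the module with $\F\otimes\I_{m,n}$ in each
degree $n\geq m$ and zero elsewhere. Then $\Hom(\F\ind m,\M)=\Hom(\F,\M_m)$, and $\RR$ itself is
$\OO_X\ind0$. A module is \emph{coherent} if it is a factor of a finite sum of modules
$\F\ind m$, and \emph{bounded} if it vanishes in large degree. The category $\Qgr\RR$ is the
quotient by the unions of bounded modules, and $\qgr\RR$ is the image of the coherent modules.
Tensoring with an invertible sheaf is an autoequivalence, and $\OO_X\ind m$ is a shifted
translate of $\OO_X\ind0$. Hence $\RR$ is right noetherian if and only if every coherent
module is noetherian.

\begin{theorem}[{\cite[Theorem~5.2]{VB}; see \cite[Theorem~2.12]{KRS}}]\label{VdB}
If $\RR$ is right noetherian and $\{\RR_n\}$ is ample, then $R$ is right noetherian and
$\M\mapsto\bigoplus\HH^0(X,\M_n\otimes\LL_n)$ induces an equivalence $\qgr\RR\simeq\qgr R$.
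\end{theorem}

A finite module $F$ over a noetherian local ring $A$ is \emph{normally flat} along a prime
$\mf p$ if each $\mf p^sF/\mf p^{s+1}F$ is free over $A/\mf p$. By generic freeness, a coherent
sheaf is normally flat along a given subvariety $Y$ at every point of a dense open subset of $Y$.

\begin{lemma}\label{normal}
Let $\mf p$ be a prime of a noetherian local ring $A$.
\begin{enumerate}
\item Let $K$ be a complex of finite free modules and let $F$ be normally flat along $\mf p$.
If $\HH_j(K\otimes A/\mf p)=0$, then $\HH_j(K\otimes F)=0$.
\item Let $A/\mf p$ be regular of dimension $e$, and let $V$ be a finite module with
$\Tor_j^A(A/\mf p,V)=0$ for $1\leq j\leq e+1$. Then $\pd V\leq e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $F/\mf p^sF$ is an iterated extension of copies of $A/\mf p$, so
$\HH_j(K\otimes F/\mf p^sF)=0$. Thus a cycle in $K_j\otimes F$ is a boundary modulo $\mf p^s$
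for all $s$, and so is a boundary by Krull's intersection theorem.

(2) If $\kappa$ is the residue field, the spectral sequence with terms
$\Tor_i^{A/\mf p}(\kappa,\Tor_j^A(A/\mf p,V))$ shows that $\Tor^A_{e+1}(\kappa,V)=0$.
\end{proof}

Call a module \emph{basic} if it has the form $(\E\otimes\I_{m,n}\OO_Y)_{n\geq m}$, where $\E$
is invertible and $Y$ is a subvariety contained in no $Z_i$ with $i\geq m$. We will use the
fact that if $Y$ is an associated subvariety of a sheaf $\G$, then $\G$ contains $\E|_Y$ for
some invertible sheaf $\E$ on $X$.

\begin{lemma}\label{basic}
Suppose that each point of $X$ lies on only finitely many $Z_i$ with $i\geq0$.
\begin{enumerate}
\item Every nonzero module has a nonzero submodule that is bounded or basic.
\item If $\M$ is noetherian, then $\bigcup_n\Ass\M_n$ is finite. Moreover, there is a coherent
sheaf $\G$, supported in $\bigcup_n\Supp\M_n$, such that
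$h^0(\M_n\otimes\N)\leq h^0(\G\otimes\N)$ for all $n$ and all invertible $\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume that $\M\neq0$ has no nonzero bounded submodule. Choose $Y$ minimal among the
associated subvarieties of all the $\M_n$, and let $\M'$ be the submodule generated by a
subsheaf $\E'|_Y$ of some component. By minimality, every nonzero subsheaf of a component of
$\M'$ has $Y$ as its only associated subvariety. Choose $m$ with $\M'_m\neq0$ and
$Y\not\subseteq Z_i$ for $i\geq m$, and pick $\E|_Y\subseteq\M'_m$. The submodule that this
generates has, in each degree $n\geq m$, a nonzero torsion-free factor of the rank one
$\OO_Y$-module $\E|_Y\otimes\I_{m,n}$. It is therefore basic.

(2) By (1), $\M$ has a finite filtration with bounded or basic factors. Let $\G$ be the direct
sum of the components of the bounded factors and of the sheaves $\E|_Y$ belonging to the basic
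factors. Each $\M_n$ is filtered by subsheaves of distinct summands of $\G$, which gives both
claims.
\end{proof}

The next result extends \cite[Proposition~2.12(1)]{RS} to arbitrary $Z$.

\begin{proposition}\label{noeth}
If $Z$ is right saturating, then each point of $X$ lies on only finitely many $Z_i$ with
$i\geq0$. Whenever the latter condition holds, the following are equivalent:
\begin{enumerate}
\item $Z$ is right saturating;
\item $\bigcup_{n\geq m}\Ass(\F\otimes\I_{m,n})$ is finite for every coherent sheaf $\F$ and
every $m\geq0$;
\item $\RR$ is right noetherian.
\end{enumerate}
\end{proposition}

\begin{proof}
A nonzero proper ideal $J$ of a noetherian local ring $(A,\mf m)$ has
$\Tor_1(A/\mf m,A/J)=J/\mf mJ\neq0$. So, if $Y$ and $m$ are as in Definition~\ref{sat-defn},
then $Y\not\subseteq Z_i$ for $i\geq m$. This gives the first assertion. It also shows that $m$
may be increased at will, at the cost of shrinking $U$.

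(1)$\Rightarrow$(2). Suppose that $\Sigma=\bigcup_n\Ass(\F\otimes\I_{m,n})$ is infinite, and let
$Y$ be a minimal closed set containing infinitely many of its points. Then $Y$ is irreducible,
and each dense open subset of $Y$ contains infinitely many points of $\Sigma$. Choose $p\geq m$
and $U\subseteq Y$ so that $\sTor_1(\OO_Y,\OO_X/\I_{p,n})|_U=0$ for all $n\geq p$, and so that
$\I_{m,p}$ and $\G=\F\otimes\I_{m,p}$ are normally flat along $Y$ on $U$. By
Lemma~\ref{normal}(1), at each point of $U$ we have $\I_{m,n}=\I_{m,p}\otimes\I_{p,n}$ and
\[
\F\otimes\I_{m,n}=\G\otimes\I_{p,n}\hookrightarrow\G\qquad\text{for all }n\geq p.
\]
Thus $\Sigma\cap U$ is finite, a contradiction.

(2)$\Rightarrow$(3). We prove by noetherian induction on a closed set $C$ that $\F\ind m$ is
noetherian whenever $\Supp\F\subseteq C$. As $\F\ind m_{\geq p}$ is a factor of
$(\F\otimes\I_{m,p})\ind p$, we may assume that $m$ is large. Filtering $\F$ by sheaves $\E|_Y$,
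we reduce to the case $\M=\OO_Y\ind m$, where $Y=C$ is a subvariety contained in no $Z_i$ with
$i\geq m$. Let $\mc T_n=\ker(\M_n\to\OO_Y)$; these sheaves form a submodule $\mc T$.

A nonzero submodule of $\M/\mc T$ contains a nonzero subsheaf $\mc H$ of some $\I_{m,p}\OO_Y$.
In degrees $\geq p$, the quotient by that submodule is a factor of
$(\I_{m,p}\OO_Y/\mc H)\ind p$, which is noetherian by induction. So all proper factors of
$\M/\mc T$ are noetherian, and hence $\M/\mc T$ is.

By (2), the set $\Sigma=\bigcup\Ass\mc T_n$ is finite, and it omits the generic point of $Y$.
Let $\mf a\subseteq\OO_Y$ be the ideal of its closure. For $\xi\in\Sigma$, the pair of stalks
$\mc T_{n,\xi}\subseteq\M_{n,\xi}$ does not depend on $n$ once $n$ is large. By the Artin--Rees
lemma there is therefore a single $s$ such that $\mc T_n\cap\mf a^s\M_n$ vanishes at every
$\xi\in\Sigma$, for all $n$. It follows that $\mc T_n\cap\mf a^s\M_n=0$. So $\mc T$ embeds in
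$(\OO_Y/\mf a^s)\ind m$, which is noetherian by induction.

(3)$\Rightarrow$(2) is Lemma~\ref{basic}(2). For (2)$\Rightarrow$(1), choose $m$ with
$Y\not\subseteq Z_i$ for $i\geq m$. The sheaves
$\sTor_1(\OO_Y,\OO_X/\I_{m,n})\subseteq\OO_Y\otimes\I_{m,n}$ vanish at the generic point of $Y$
and have only finitely many associated points in all. Let $U$ be the complement of the closure
of these points.
\end{proof}

A sheaf or subvariety is \emph{periodic} if it is preserved, up to isomorphism in the case of
a sheaf, by a positive power of $\sigma$. The final lemma of the section is where the two
halves of the saturation hypothesis interact.

\begin{lemma}\label{periodic}
Let $Z$ be non-empty and saturating.
\begin{enumerate}
\item If $\F$ is a periodic coherent sheaf and $j\geq1$, then $\sTor_j(\F,\OO_X/\I_n)=0$ for
$n\gg0$.
\item For $n\gg0$, every stalk of $\OO_X/\I_n$ has projective dimension at most $d$.
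\item The set $\bigcup_{i\geq0}Z_i$ is dense in $X$.
\item If $\codim Z\geq2$, then $Z\cap W$ has codimension at least two in $W$ for every periodic
subvariety $W$. In particular, it is empty if $\dim W\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sheaf $\mc T_n=\sTor_j(\F,\OO_X/\I_n)$ embeds in $\F'\otimes\I_n$, where $\F'$ is a
$(j-1)$st syzygy of $\F$. So, by Proposition~\ref{noeth}, all the $\Ass\mc T_n$ lie in one finite
set $\Sigma_+$. Now apply the same argument to $\sigma^{-1}$ and the finitely many translates of
$\F$. As $\I_n=(\I_{1-n,1})^{\sigma^{n-1}}$, this gives a finite set $\Sigma_-$ containing
$\sigma^{n-1}(\Ass\mc T_n)$ for all $n$. If infinitely many $\mc T_n$ were nonzero, some
associated point would thus have a finite orbit. That point lies on some $Z_i$, and so on
infinitely many of them, which is impossible.

(2) The components of $X$, of its reduced singular locus, of the singular locus of that, and so
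on, are periodic. Each closed point is a smooth point of one of these finitely many
subvarieties. Apply (1) and Lemma~\ref{normal}(2).

(3) The closure $W$ of the union satisfies $\sigma^{-1}(W)\subseteq W$, and hence
$\sigma(W)=W$. Let $\mf p$ be its ideal sheaf, and let $\zeta$ be the generic point of a
component of $Z$ of largest dimension. For $n\gg0$ the stalk $J=(\I_n)_\zeta$ is independent of
$n$ and is primary to the maximal ideal, so $\mf p_\zeta^s\subseteq J$ for some $s$. By (1) for
$\F=\OO_X/\mf p^s$, we have $\mf p_\zeta^s=\mf p^s_\zeta\cap J=\mf p_\zeta^sJ$. Hence $\mf p=0$ by
Nakayama's lemma.

(4) Suppose that $\xi\in Z\cap W$ has codimension at most one in $W$. Its orbit is infinite, so
it is neither the generic point of $W$ nor a generic point of the singular locus of $W$. Thus
$\OO_{W,\xi}$ is a discrete valuation ring. By (1), $\I_n\otimes\OO_W=\I_n\OO_W$ for $n\gg0$, and
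this sheaf is cyclic at $\xi$. So $(\I_n)_\xi$ is a proper principal ideal, contradicting
$\codim Z\geq2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ampleness}\label{ample-sect}

The goal of this section is the following theorem, which gives Theorem~\ref{mainthm}(1).
Allowing a nef twist in its statement is what makes the induction work.

\begin{theorem}\label{ampleness}
Let $\LL$ be $\sigma$-ample and let $Z$ be non-empty and saturating, with $\codim Z\geq2$.
\begin{enumerate}
\item For each coherent module $\M$ there is an $n_0$ such that
$\HH^j(X,\M_n\otimes\LL_n\otimes\PP)=0$ for all $j>0$, all $n\geq n_0$ and all nef invertible
sheaves $\PP$.
\item The sequence $\{\RR_n\}$ is ample, $R$ is a noetherian domain and $\qgr R\simeq\qgr\RR$.
\end{enumerate}
\end{theorem}

We begin with a reduction. Since $\LL$ is $\sigma$-ample, there is a $q\geq1$ such that $\LL_q$
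is very ample and $\sigma^q$ acts unipotently on the space $N^1(X)$ of real divisor classes
modulo numerical equivalence; see \cite[Proposition~3.2]{AV} and \cite[Theorem~1.3]{Ke}. The
hypotheses pass to the Veronese data $(\I_q,\LL_q,\sigma^q)$. For $0\leq r<q$, the sheaves
$(\M_{r+qn}\otimes\LL_r)^{\sigma^{-r}}$ form a coherent module for those data, and (1) for these
$q$ modules implies (1) for $\M$. So, until part~(1) is proved, \emph{we assume that $\LL$ is
very ample and that $\sigma$ is unipotent on $N^1(X)$.}

Write $L_i\in N^1(X)$ for the class of $\LL^{\sigma^i}$, write $A\geq B$ if $A-B$ is nef, and
put $\rho=\dim N^1(X)$. We use Fujita's vanishing theorem \cite{Fj}, combined with
Castelnuovo--Mumford regularity, in this form: given a coherent $\G$ and an ample class $H$,
there is an $s$ such that $\G\otimes\N$ is globally generated and has no higher cohomology for
every invertible $\N\geq sH$.

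\begin{lemma}\label{window}
For each $K\geq1$ there is an $\epsilon>0$ with the following property. If $S$ is a set of
$r\geq\rho$ integers, all within distance $Kr$ of an integer $i$, then
$\sum_{s\in S}L_s\geq\epsilon rL_i$.
\end{lemma}

\begin{proof}
Fix a curve $\Gamma\subseteq X$. By unipotence, $f(s)=L_s\cdot\Gamma$ is a polynomial of degree
less than $\rho$, and it is positive on $\mb Z$. Write $S=\{s_0<\dots<s_{r-1}\}$ and
$h=\lfloor r/\rho\rfloor\geq r/2\rho$. For $0\leq u<h$, the nodes
$s_u,s_{u+h},\dots,s_{u+(\rho-1)h}$ are at least $h$ apart, so Lagrange interpolation gives
$f(i)\leq(2K\rho)^{\rho-1}\sum_lf(s_{u+lh})$. Summing over $u$ proves the lemma with
$\epsilon=(2K\rho)^{-\rho}$.
\end{proof}

We next produce sections, first on periodic subvarieties and then on arbitrary ones.

\begin{lemma}\label{big-periodic}
If $W$ is a periodic subvariety, then $\HH^0(W,\I_t\OO_W\otimes\LL_{1,t})\neq0$ for all $t\gg0$.
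\end{lemma}

\begin{proof}
Let $e=\dim W$, $\N=\LL_{1,t}$ and $v=(\N^e\cdot W)>0$. All implied constants below are
independent of $t$ and $i$.

For each of the finitely many translates $W'$ of $W$, the sheaves
$\mc Q_n(W')=\I_{1,n}\OO_{W'}/\I_{0,n}\OO_{W'}$, $n\geq1$, form a coherent module supported on
$Z\cap W'$. This module is noetherian by Proposition~\ref{noeth}. Let $\G(W')$ be the sheaf
attached to it by Lemma~\ref{basic}(2). By Lemma~\ref{periodic}(4), the support of $\G(W')$ has
dimension at most $e-2$.

The sheaf $\OO_W/\I_t\OO_W$ is filtered with factors $\I_{i+1,t}\OO_W/\I_{i,t}\OO_W$ for
$0\leq i<t$, and the $i$th factor is the pullback of $\mc Q_{t-i}(\sigma^iW)$ by $\sigma^i$. So,
putting $\N_i=\N^{\sigma^{-i}}=\LL_{1-i,t-i}$, we have
\begin{equation}\label{colength}
h^0\bigl((\OO_W/\I_t\OO_W)\otimes\N\bigr)\leq\sum_{i=0}^{t-1}h^0\bigl(\G(\sigma^iW)\otimes\N_i\bigr).
\end{equation}
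By Lemma~\ref{window}, $\N_i\geq\epsilon(t-1)L_0$ for all these $i$ once $t$ is large. Fujita's
theorem therefore lets us compute the terms on the right, and also $h^0(W,\N)$, as Euler
characteristics.

Let $V$ be a fixed $j$-dimensional subvariety of $W'=\sigma^iW$. Cutting $W'$ by $e-j$ general
hypersurfaces through $V$ shows that $V$ is a component of an effective cycle whose class is a
multiple of $L_0^{e-j}\cdot W'$. Since $(\N_i^e\cdot W')=v$, it follows that
\[
0\leq(\N_i^j\cdot V)=O\bigl(\N_i^j\cdot L_0^{e-j}\cdot W'\bigr)=O(t^{j-e}v).
\]
By Riemann--Roch \cite[Theorem~18.3]{Fu}, a coherent sheaf $\G$ has
$\chi(\G\otimes\N_i)=\sum_j(\N_i^j\cdot\tau_j)/j!$, where $\tau_j$ is a rational $j$-cycle on
$\Supp\G$ that depends only on $\G$. When $\G=\OO_W$, the top cycle is $W$. Thus
$h^0(W,\N)=v/e!+O(t^{-1}v)$, whereas the right side of \eqref{colength} is $t\cdot O(t^{-2}v)$.
For large $t$ the former is the greater.
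\end{proof}

For $a\geq1$ put $\mc D_a=\LL_a^{-1}\otimes\LL^{\sigma^a}$. The point of this definition is that
\begin{equation}\label{gain}
\mc D_a\ind a_n\otimes\LL_n=(\LL\otimes\I_{n-a}\otimes\LL_{n-a})^{\sigma^a}\qquad\text{for }n\geq a,
\end{equation}
so that $\mc D_a\ind a$ is a shift of $\RR$ carrying one extra ample factor.

\begin{proposition}\label{filtration}
Every coherent module has a finite filtration in which each factor is bounded or is a
homomorphic image of some $\mc D_a\ind a$ with $a\geq1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(1) and the ascending chain condition, it suffices to find a nonzero map from
some $\mc D_a\ind a$ to a given basic module $(\E\otimes\I_{m,n}\OO_Y)_{n\geq m}$. In other
words, we need an $a>m$ and a nonzero section of $\E\otimes\I_{m,a}\OO_Y\otimes\mc D_a^{-1}$.

Let $W$ be a periodic subvariety of least dimension containing $\sigma^m(Y)$. By
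Lemma~\ref{big-periodic}, there are a $t$ with $\sigma^t(W)=W$ and a nonzero section $f$ of
$\I_t\OO_W\otimes\LL_{1,t}$. Let $D\subsetneq W$ be its zero set as a section of $\LL_{1,t}|_W$.
Write $\eta$ for the generic point of $Y$, and call $j\geq0$ \emph{bad} if
$\eta_j=\sigma^{m+jt}(\eta)$ lies in $D$.

By \cite[Theorem~1.4]{BGT}, the times at which an orbit of a continuous self-map of a noetherian
space visits a closed set form a finite union of arithmetic progressions and a set of density
zero. (See \cite{BGT} for related results of Favre, Gignac and Petsche.) If an infinite
progression were bad, the closure of the corresponding $\eta_j$ would be a union of periodic
subvarieties inside $D$, contrary to the choice of $W$. So the number $\beta(r)$ of bad $j<r$
is $o(r)$.

Choose $b\geq0$ such that $\I_t\otimes\LL_{1,t}\otimes\LL^{\otimes b}$ is globally generated. If
$j$ is bad, let $f_j$ be a section of this sheaf that does not vanish at $\eta_j$; one exists
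because $\eta\notin Z_i$ for $i\geq m$. Otherwise put $f_j=f$. Let $a=m+rt$. The product over
$j<r$ of the pullbacks of $f_j$ by $\sigma^{m+jt}$ restricts to a nonzero section of
$\I_{m,a}\OO_Y\otimes\LL_{m,a}\otimes\mc B^{-1}$, where $\mc B$ has class
\[
B=\Lambda-b\sum_{j<r\text{ bad}}L_{m+jt},\qquad\Lambda=\sum_{j<r}L_{m+jt}.
\]
Lemma~\ref{window}, with $K=t$, gives $\Lambda\geq\epsilon rL_i$ for $m\leq i\leq a$. Hence, for
$r\gg0$,
\[
B-L_a\ \geq\ \Bigl(1-\frac{b\beta(r)+1}{\epsilon r}\Bigr)\Lambda\ \geq\ \frac{\Lambda}{2}\ \geq\ \frac{\epsilon r}{2}L_m.
\]
By Fujita's theorem, $\E\otimes\LL_m\otimes\mc B\otimes(\LL^{\sigma^a})^{-1}$ is therefore
globally generated for $r\gg0$. Multiplying by one of its sections that does not vanish on $Y$
gives the section we need.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ampleness}]
(1) We use descending induction on $j$, the case $j>d$ being trivial. Let $j\geq1$, and assume
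that the claim holds for $\HH^{j+1}$ and all coherent modules. Filter $\M$ by
Proposition~\ref{filtration}, and let $A$ be the finite set of integers $a$ that occur. The
kernels of the surjections from the modules $\mc D_a\ind a$ are coherent, so the inductive
hypothesis applies to them. By \eqref{gain}, there is thus an $n_1>\max A$ such that, for
$n\geq n_1$ and $\PP$ nef,
\begin{equation}\label{descent}
\HH^j(\M_n\otimes\LL_n\otimes\PP)\neq0\ \Longrightarrow\
\HH^j(\RR_{n-a}\otimes\LL\otimes\PP^{\sigma^{-a}})\neq0\ \text{ for some }a\in A.
\end{equation}
So it suffices to treat $\M=\OO_X\ind0$. In that case \eqref{descent} can be iterated. Put
$K=\max A$, and suppose that $\HH^j(\RR_n\otimes\PP)\neq0$. After $r\geq(n-n_1)/K$ steps we reach
$\HH^j(\RR_{n'}\otimes\PP')\neq0$, where $0\leq n'<n_1$ and $\PP'\geq\sum_{s\in S}L_s$ for a set
$S$ of $r$ integers in $(-Kr,0]$. If $n$ is large, then $\PP'\geq\epsilon rL_0$ by
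Lemma~\ref{window}. This contradicts Fujita's theorem for the finitely many sheaves $\RR_{n'}$
as soon as $n$ exceeds a bound that is independent of $\PP$.

(2) We now drop the extra assumptions on $\LL$ and $\sigma$. Let $\F$ be coherent and let $\mc H$
be very ample. Part~(1), applied to the modules $(\F\otimes\mc H^{-i})\ind0$ for $0\leq i\leq d$,
shows that for $n\gg0$ the sheaf $\F\otimes\RR_n$ has no higher cohomology and is $0$-regular,
hence globally generated. Now use Proposition~\ref{noeth} and Theorem~\ref{VdB} on both sides.
The ring $R$ is a domain because it embeds in a skew polynomial ring over $k(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
We may assume that $Z\neq\emptyset$, as the other case is \cite{AV}. The equivalence of (1) and
(2) is Proposition~\ref{noeth}, and (1)$\Rightarrow$(3) is Theorem~\ref{ampleness}. Since one
$\sigma$-ample sheaf exists, all ample sheaves are $\sigma$-ample \cite[Theorem~1.3]{Ke}, and so
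(3)$\Rightarrow$(4).

Assume (4). Then each $\RR_n$ is globally generated. So, for an open affine $U\subset X$, the
space $\RR(U)=\bigoplus\RR_n(U)$ is a cyclic right module over $R\otimes_k\OO_X(U)$. This ring is
noetherian by the Hilbert basis theorem. A right ideal of $\RR$ determines a submodule of
$\RR(U)$, and it is determined by these submodules as $U$ runs through a finite affine cover.
Hence $\RR$ is right noetherian, and (2) follows by symmetry.
\end{proof}

\begin{assumptions}\label{standing}
In Sections~\ref{mod-sect}--\ref{flat-sect}, $\LL$ is $\sigma$-ample and $Z$ is non-empty and
saturating, of codimension $c\geq2$. We identify the locally noetherian categories $\Qgr R$ and
$\Qgr\RR$, so that $\pi(R)$ is the image of $\OO_X\ind0$, and we use the same letter for a module
and its image.
\end{assumptions}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stalks and equivalences of categories}\label{mod-sect}

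Although $\Qgr R$ is not a category of sheaves on $X$, its objects have stalks, and those of
small dimension behave exactly like sheaves. This section makes both statements precise.

For a quasi-coherent sheaf $\F$, let $\widetilde\F$ be the module that equals $\F$ in every
degree, with the ideals $\I_{n,p}$ acting by multiplication. Let $\xi\in X$ be any point, with
local ring $\OO_\xi$ and natural map $\iota_\xi:\Spec\OO_\xi\to X$. For $n\gg0$ we have
$\xi\notin Z_n$, so the structure maps of a module $\M$ give maps $\M_{n,\xi}\to\M_{n+1,\xi}$. Set
\[
\M_\xi=\varinjlim_n\M_{n,\xi}\qquad\text{and}\qquad j_\xi V=(\iota_{\xi*}V)^{\sim}
\quad\text{for an $\OO_\xi$-module }V.
\]
These define exact functors between $\Qgr R$ and $\OO_\xi$-modules, and both commute with direct
sums. If $\M$ is coherent, then $\M_\xi$ is finitely generated.

\begin{lemma}\label{stalks}
\begin{enumerate}
\item $\Ext^i(\M,j_\xi V)=\Ext^i_{\OO_\xi}(\M_\xi,V)$ for all $i\geq 0$.
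\item Let $E(\xi)$ be the injective hull of the residue field of $\OO_\xi$, and put
$\mc J(\xi)=j_\xi E(\xi)$. The injective objects of $\Qgr R$ are the direct sums of objects
$\mc J(\xi)$.
\item $\mc J(\eta)_\xi=E(\eta)$ if $\xi\in\overline{\{\eta\}}$, and $\mc J(\eta)_\xi=0$ otherwise.
In particular, stalks of injective objects are injective.
\end{enumerate}
\end{lemma}

\begin{proof}
For coherent $\M$, the morphisms $\M\to j_\xi V$ in $\Qgr R$ form the direct limit over $p$ of the
groups of module maps $\M_{\geq p}\to j_\xi V$. For large $p$, such a map is a compatible family
of homomorphisms $\M_{n,\xi}\to V$, $n\geq p$. This gives (1) for $i=0$ and coherent $\M$, and
then for all $\M$ by taking limits. So $j_\xi$ is an exact right adjoint of an exact functor. It
therefore preserves injectives, and (1) follows.

Part (3) is the usual description of the stalks of $\iota_{\eta*}E(\eta)$. By (1), $\mc J(\eta)$ is
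injective with local endomorphism ring, and so it is indecomposable. A basic module on
$Y=\overline{\{\eta\}}$ embeds in $\mc J(\eta)$, so by Lemma~\ref{basic}(1) there are no other
indecomposable injectives. In a locally noetherian category, the injective objects are the direct
sums of indecomposable ones \cite[Chapter~IV]{Ga}.
\end{proof}

\begin{lemma}\label{small}
The least dimension of a subvariety that meets $Z_i$ for infinitely many $i\geq0$ is $c$.
\end{lemma}

\begin{proof}
An intersection of $d-c$ general very ample divisors meets every $Z_i$, so the least dimension
$e$ is at most $c$. Let $Y$ attain it. Then each proper closed subset of $Y$ meets only finitely
many $Z_i$ with $i\geq0$. Take $m$ and $U$ as in Definition~\ref{sat-defn}. Shrink $U$ so that it
is smooth and the first $e$ syzygies of $\OO_Y$ are normally flat along $Y$ on $U$. By
Lemma~\ref{normal}(1), $\sTor_j(\OO_Y,\OO_X/\I_{m,n})|_U=0$ for $1\leq j\leq e+1$ and all $n$.

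Choose $i\geq m$ and a closed point $y\in Z_i\cap U$. By Lemma~\ref{normal}(2), the nonzero module
$(\OO_X/\I_{m,i+1})_y$ has projective dimension at most $e$. Localize at a minimal prime of this
module. The intersection theorem \cite[Section~9.4]{BH} says that a nonzero module of finite
length has projective dimension at least the dimension of the ring. Thus $e\geq c$.
\end{proof}

\begin{remark}\label{zero-dim}
Let $\dim Z=0$ and $d\geq2$. If $Z$ is saturating, then Lemma~\ref{small}, whose proof does not
involve $\LL$, shows for both $\sigma$ and $\sigma^{-1}$ that the orbits of the points of $Z$ are
critically dense. Conversely, critical density means that each subvariety $Y\neq X$ misses all but
finitely many $Z_i$, and then Definition~\ref{sat-defn} holds with $U=Y$.
\end{remark}

If $\M$ is coherent, the sets $\Supp\M_n$ eventually decrease, and so they stabilize. We call the
dimension of the stable set the \emph{dimension} of $\M$. The objects of dimension less than $d$
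are the Goldie torsion objects of \cite{RS}.

\begin{theorem}\label{small-equiv}
The functor $\F\mapsto\widetilde\F$ is an equivalence from the category of coherent sheaves with
support of dimension less than $c$ to the category of objects of dimension less than $c$ in
$\qgr R$.
\end{theorem}

\begin{proof}
By Lemma~\ref{small}, the support of such an $\F$ misses $Z_i$ for $i\gg0$. Thus
$\widetilde\F_{\geq p}=\F\ind p$ for $p\gg0$. So $\widetilde\F$ is noetherian and
$\Hom(\widetilde\F,\widetilde\G)=\varinjlim_p\Hom(\F\ind p,\widetilde\G)=\Hom(\F,\G)$. If $\M$ is
coherent of dimension less than $c$, then for $n\gg0$ its structure maps are surjections
$\M_n=\M_n\otimes\I^{\sigma^n}\to\M_{n+1}$. These are eventually isomorphisms, so
$\M\cong\widetilde{\M_n}$ in $\qgr R$ for $n\gg0$.
\end{proof}

\begin{corollary}\label{simples}
The simple objects of $\qgr R$ are the pairwise non-isomorphic objects $j_xk$, for $x\in X$ closed,
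and they are precisely the point modules in $\qgr R$.
\end{corollary}

\begin{proof}
A basic module on a subvariety of positive dimension has a proper nonzero subobject, obtained by
multiplying by the ideal of an ample divisor. So simple objects have dimension zero, and
Theorem~\ref{small-equiv} gives the first claim.

The $R$-module corresponding to $j_xk$ is one-dimensional in each large degree. By
Lemma~\ref{stalks}(1) there is a nonzero, hence surjective, map $\pi(R)\to j_xk$, and so $j_xk$ is
a point module. Conversely, a point module in $\qgr R$ has a simple factor. The two have the same
Hilbert function in large degree, so they are equal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homological dimensions and the $\chi$ conditions}\label{dim-sect}

We keep Assumptions~\ref{standing}. The main result of the section is Theorem~\ref{mainthm}(4).

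\begin{theorem}\label{dimensions}
One has $\cd(\Qgr R)=d$. If $X$ is smooth then $\gld(\Qgr R)=d$, and otherwise
$\gld(\Qgr R)=\infty$.
\end{theorem}

Both upper bounds come from one vanishing statement.

\begin{proposition}\label{vanishing}
Let $\M\in\qgr R$ be such that $\pd\M_\xi<\infty$ for all $\xi\in X$. Then $\Ext^i(\M,\N)=0$ for all
$i>d$ and all $\N\in\Qgr R$.
\end{proposition}

\begin{proof}
Let $\mc J^\bullet$ be an injective resolution of $\N$, and decompose its terms by
Lemma~\ref{stalks}(2). By parts (1) and (3) of that lemma, $\Hom(\mc J(\eta),\mc J(\xi))=0$ unless
$\xi\in\overline{\{\eta\}}$. So the summands $\mc J(\xi)$ with $\dim\overline{\{\xi\}}\leq e$ form a
subcomplex for each $e$. The factors of the resulting finite, termwise split filtration are direct
sums of the complexes $j_\xi\Gamma_{\mf m}(\mc J^\bullet_\xi)$, where $\mf m$ is the maximal ideal of
$\OO_\xi$. As $\M$ is noetherian, $\Hom(\M,-)$ commutes with direct sums. It therefore suffices to
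show that, for each $\xi$, the complex
\[
\Hom\bigl(\M,j_\xi\Gamma_{\mf m}(\mc J_\xi^\bullet)\bigr)=\Gamma_{\mf m}\Hom_{\OO_\xi}(\M_\xi,\mc J^\bullet_\xi)
\]
is exact in degrees greater than $h=\dim\OO_\xi$.

Since $\mc J^\bullet_\xi$ is an injective resolution of $\N_\xi$, this complex computes
$\mathbf R\Gamma_{\mf m}\mathbf R\!\Hom(\M_\xi,\N_\xi)$. Its cohomology is thus the abutment of a
spectral sequence with terms $\HH^p_{\mf m}(\Ext^q(\M_\xi,\N_\xi))$. The module $\Ext^q(\M_\xi,\N_\xi)$
is supported on the closed set where $\M_\xi$ has projective dimension at least $q$. By the
Auslander--Buchsbaum formula, all primes in that set have height at least $q$, so its dimension is at
most $h-q$. By Grothendieck's vanishing theorem, the terms with $p+q>h$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimensions}]
The stalk of $\pi(R)$ at $\xi$ is $(\I_n)_\xi$ for $n\gg0$. So Lemma~\ref{periodic}(2) and
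Proposition~\ref{vanishing} give $\cd\leq d$. If $X$ is smooth, the proposition applies to every
noetherian object, and Baer's criterion gives $\gld\leq d$. If $x$ is a singular closed point, then
$\Ext^i(j_xk,j_xk)=\Ext^i_{\OO_x}(k,k)\neq0$ for all $i$. As $\gld\geq\cd$, it remains to show that
$\cd\geq d$.

Choose an invertible sheaf $\F$ and a nonzero class $\kappa\in\HH^d(X,\F)$; any sufficiently
negative $\F$ has one. By resolving $\OO_X$ by sufficiently negative vector bundles, we may represent
$\kappa$ by an exact sequence of vector bundles
\[
0\to\F\to\G_d\to\cdots\to\G_1\to\OO_X\to0.
\]
This is locally split, so it stays exact on applying $(-)\ind0$. We obtain a class
$\widetilde\kappa\in\HH^d(\F\ind0)$, and we claim that $\widetilde\kappa\neq0$.

In a locally noetherian category, the triviality of a Yoneda extension of noetherian objects is
witnessed by a finite commutative diagram of noetherian objects with exact rows. Such a diagram in
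$\qgr\RR$ is represented, in all large degrees, by a diagram of coherent modules with exact rows. So,
if $\widetilde\kappa=0$, then taking components of degree $n\gg0$ shows that
$\kappa\otimes\mathrm{id}=0$ in $\Ext^d_X(\I_n,\F\otimes\I_n)$. But, by Lemma~\ref{periodic}(2),
$\I_n$ has a finite locally free resolution for $n\gg0$. There is therefore a trace map
$\Ext^d_X(\I_n,\F\otimes\I_n)\to\HH^d(X,\F)$, and it sends $\kappa\otimes\mathrm{id}$ to
$\operatorname{rank}(\I_n)\,\kappa=\kappa$; see \cite[Section~10.1]{HL}. This is a contradiction.
\end{proof}

\begin{remark}
The conjecture in \cite{RS} is stated for the generalized \naive\ blowup algebras of that paper. The
first step in the proof of \cite[Theorem~6.9]{RS} reduces the computation of both dimensions to a
Veronese ring that is a \naive\ blowup algebra. So Theorem~\ref{dimensions} proves the conjecture in
full.
\end{remark}

The next result completes the proof of Theorem~\ref{mainthm}(2), since $\Ext^1$ between coherent
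sheaves on $X$ is finite dimensional. It also proves Theorem~\ref{mainthm}(5). Indeed, $\chi$ forces
$\HH^1(\N)$ to be finite dimensional for noetherian $\N$ \cite[Theorem~7.4]{AZ}, and the existence of
a balanced dualizing complex implies $\chi$ \cite[Theorem~4.2]{YZ}.

\begin{proposition}\label{H1}
There is a factor $\N$ of $\pi(R)$ of dimension $c$ for which both $\HH^1(\N)$ and $\Ext^1(\N,\N)$ are
infinite dimensional. If $c=d$, then $\N=\pi(R)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{small}, some subvariety $Y$ of dimension $c$ meets infinitely many $Z_i$ with $i\geq0$,
while its singular locus and any ample divisor on it meet only finitely many. After translating $Y$,
we may assume that $Z_i\cap Y$ is a finite set of smooth points of $Y$ for all $i\geq0$. Let
$\N=(\I_n\OO_Y)_{n\geq0}$ and $\mc Q=\widetilde{\OO_Y}/\N$. Then $\mc Q=\bigoplus_yj_y\mc Q_y$, where $y$
runs through the infinite set $\bigcup_{i\geq0}Z_i\cap Y$ and each $\mc Q_y$ is nonzero of finite length.

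Let $\M$ be either $\pi(R)$ or $\N$. By Lemma~\ref{stalks}(1), $\Hom(\M,\mc Q)$ is infinite dimensional.
On the other hand, a morphism $\M\to\widetilde{\OO_Y}$ is determined by a map $\I_p\OO_Y\to\OO_Y$ for some
$p$. Such a map is a regular function on the complement of finitely many smooth points of $Y$, and it is
constant because $c\geq2$. The exact sequence
$\Hom(\M,\widetilde{\OO_Y})\to\Hom(\M,\mc Q)\to\Ext^1(\M,\N)$ finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic flatness and point modules}\label{flat-sect}

Assumptions~\ref{standing} are still in force. With Theorem~\ref{ampleness} and Lemma~\ref{periodic}(3)
in hand, the last two parts of Theorem~\ref{mainthm} follow by the method of \cite[Section~7]{RS}. Write
$R_C=R\otimes_kC$ for a commutative $k$-algebra $C$. The ring $R$ is \emph{strongly right noetherian} if
$R_C$ is right noetherian whenever $C$ is noetherian. A module over a domain $C$ is \emph{generically
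flat} if it becomes flat after inverting one nonzero element.

\begin{theorem}\label{flatness}
Let $U\subset X$ be non-empty, open and affine, and put $C=\OO_X(U)$. Then $\RR(U)$ is a finitely generated
$R_C$-module, and $\RR_n(U)$ is not flat over $C$ for any $n\gg0$. Consequently $\RR(U)$ is not generically
flat, and $R$ is strongly noetherian on neither side.
\end{theorem}

\begin{proof}
Finite generation holds because $\RR_n$ is globally generated for $n\gg0$. By Lemma~\ref{periodic}(3), $U$
meets some $Z_i$ with $i\geq0$. For $n>i$, the ideal $\I_n|_U$ then defines a non-empty subscheme of
codimension at least two, so it is not invertible and hence not flat. The same applies to every smaller
$U$, so generic flatness fails. Over a strongly right noetherian $R$, every finitely generated $R_C$-module
would be generically flat \cite[Theorem~0.1]{ASZ}. The left side is symmetric.
\end{proof}

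Following \cite{RS}, let $P(C)$ be the set of isomorphism classes of graded factors $V$ of $R_C$ such that
every $V_n$ is flat of rank one over $C$. Let $P_{\mathrm{qgr}}(C)$ be the set of isomorphism classes in
$\qgr R_C$ of those factors for which this holds when $n\gg0$.

\begin{theorem}\label{param}
The functor $P_{\mathrm{qgr}}$ is not represented by a scheme locally of finite type over $k$. If
$R_1\neq0$, then neither is $P$.
\end{theorem}

\begin{proof}
Let $K=k(X)$, and let $V$ be the $R_K$-submodule generated by $1$ in the generic stalk of $\RR$. Then $V_n$
is the whole one-dimensional stalk of $\RR_n$ whenever $R_n\neq0$. So $V\in P_{\mathrm{qgr}}(K)$, and
$V\in P(K)$ if $R_1\neq0$.

If a scheme $T$ locally of finite type represented the functor in question, the resulting morphism
$\Spec K\to T$ would extend to an open affine $U=\Spec C$ of $X$. This gives a factor $V'$ of $R_C$, flat in
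large degree, such that $V'_{\geq n}\otimes_CK\cong\RR(U)_{\geq n}\otimes_CK$ for some $n$. Both $V'_{\geq n}$
and $\RR(U)_{\geq n}$ are finitely presented over the noetherian ring $R_C$. They therefore become isomorphic
after shrinking $U$, contradicting Theorem~\ref{flatness}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples of saturating subschemes}\label{ex-sect}

Definition~\ref{sat-defn} involves all subvarieties of $X$. In this last section we show that, in many cases,
finitely many of them suffice. Assumptions~\ref{standing} are no longer in force.

\begin{assumptions}\label{group}
Let $G$ be a semiabelian variety and let $\gamma\in G$. Assume that either
\begin{enumerate}
\item[(a)] $\operatorname{char}k=0$ and $\gamma$ generates a dense subgroup of $G$; or
\item[(b)] $G$ is a torus and the coordinates of $\gamma$ are algebraically independent over the prime field.
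\end{enumerate}
Both conditions pass to quotient groups of $G$.
\end{assumptions}

\begin{theorem}\label{criterion}
Keep Assumptions~\ref{group}. Let $G$ act on $X$ with finitely many orbits, and let $\sigma$ be the action of
$\gamma$. Then a closed subscheme $Z\neq X$ is saturating if and only if, for each orbit $O$,
\begin{equation}\label{orbit-cond}
\sTor_j(\OO_{\overline O},\,\OO_X/\I_n)\big|_O=0\qquad\text{for all }j\geq1\text{ and all }n\gg0.
\end{equation}
\end{theorem}

This is an analogue of \cite[Theorem~1.9]{Si1}, which says that, in characteristic zero and for $\sigma$ in an
algebraic group, $\{Z_i\}$ is critically transverse if and only if $Z$ is homologically transverse to all
reduced $\sigma$-invariant subschemes. The new difficulty is that many translates of $Z$ must be controlled at
once. This is done by the following variant of Kleiman's transversality theorem \cite{Kl}, in which we write
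$G$ additively.

\begin{proposition}\label{proper}
Keep Assumptions~\ref{group}, and let $V_0,\dots,V_r$ be subvarieties of $G$. There is a $g$ such that, whenever
the integers $a_0,\dots,a_r$ are pairwise at least $g$ apart, every component of $\bigcap_i(V_i-a_i\gamma)$ has
codimension $\sum_i\codim V_i$.

In case {\rm(b)} one may take $g=1$ if the $V_i$ are defined over a subfield $k_1$ over which the coordinates of
$\gamma$ are algebraically independent.
\end{proposition}

\begin{proof}
(a) After stratifying, we may take the $V_i$ to be smooth and locally closed. We prove by induction on $r$ that,
when the gaps are large and $x+a_i\gamma\in V_i$ for all $i$, the conormal spaces
$N_i\subseteq(\operatorname{Lie}G)^*$ of the $V_i$ at these points are linearly independent. The case $r=0$ is
trivial.

Suppose that this fails for a sequence of tuples $a$ whose gaps all tend to infinity. Let $H\subseteq G^{r+1}$ be a
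minimal closed set containing $a\gamma=(a_i\gamma)_i$ for infinitely many terms $a$, and discard the other terms.
Then $H$ is irreducible, and each dense open subset of $H$ contains almost all the $a\gamma$. The Mordell--Lang
theorem \cite{Vo,Mc} says that a subvariety of a semiabelian variety in characteristic zero that has a dense set of
points in a finitely generated subgroup is a coset of a subgroup. So $H$ is a coset of a subgroup $H_0$. Choose two
terms whose difference $l$ has distinct entries. Then $l\gamma\in H_0$, so $(l_iy)_i\in H_0$ for all $y\in G$. Hence
$(l_i\alpha)_i\in\operatorname{Lie}H_0$ for all $\alpha\in\operatorname{Lie}G$.

Let $\Xi$ be the locally closed set of pairs $(x,h)\in G\times H$ such that $x+h_i\in V_i$ for all $i$ and the $N_i$
are dependent. It dominates $H$. By generic smoothness, some non-empty open subset of $\Xi$ is smooth over $H$, and
this subset contains points $(x,a\gamma)$ for almost all terms $a$. At such a point, each $(l_i\alpha)_i$ lifts to a
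tangent vector of $\Xi$. Thus there is a $\theta\in\operatorname{Lie}G$ with $\theta+l_i\alpha$ tangent to $V_i$ for
every $i$. Now let $\sum\nu_i=0$ with $\nu_i\in N_i$. Then
\[
0=\sum_i\nu_i(\theta+l_i\alpha)=\sum_il_i\nu_i(\alpha)\qquad\text{for all }\alpha,
\]
and so $\sum_{i\geq1}(l_i-l_0)\nu_i=0$. When the gaps of $a$ are large, $N_1,\dots,N_r$ are independent by induction.
Hence all the $\nu_i$ vanish, contradicting $(x,a\gamma)\in\Xi$.

(b) Let $G=\mb G_m^e$. Choose a real valuation $v$ of $k$, trivial on $k_1$ if that field is given, such that the
coordinates of $w=v(\gamma)\in\mb R^e$ are linearly independent over $\mb Q$. By the Bieri--Groves theorem \cite{BG}
(see \cite[Chapter~3]{MS}), the closure of $v(V)$, for a subvariety $V\subseteq G$, is a finite union of polyhedra of
dimension $\dim V$. Each spans an affine space $u+C$ with $C$ a rational subspace, and $u$ may be taken to be $0$ if
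$V$ is defined over $k_1$.

If $x$ lies in the intersection, then $v(x)+a_iw\in u_i+C_i$ for all $i$, for one of finitely many choices of these
affine spaces. If the annihilators $C_i^\perp$ are independent, this confines $v(x)$ to an affine space of the
expected codimension. So it suffices to exclude the dependent choices. For such a choice, fix a minimal dependent
subfamily and a relation $\sum\nu_i=0$ on it, with $0\neq\nu_i\in C_i^\perp\cap\mb Q^e$. Let $i_0$ be one of its
indices. Then
\[
\Bigl(\sum_{i\neq i_0}(a_i-a_{i_0})\nu_i\Bigr)(w)=\sum_i\nu_i(u_i).
\]
Evaluation at $w$ is injective on $\mb Q^e$, and the $\nu_i$ with $i\neq i_0$ are independent. So this equation
determines the differences $a_i-a_{i_0}$, and it cannot hold when the gaps are large. If all the $u_i$ are zero, it
cannot hold for distinct $a_i$.
\end{proof}

The next lemma converts proper intersection into the vanishing of $\Tor$. All sheaves in it are localized at $x$.

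\begin{lemma}\label{local}
Let $W\subseteq X$ be a subvariety and let $Y,V_1,\dots,V_r$ be subvarieties of $W$. Suppose that all of them, and $W$,
are smooth at a common closed point $x$, at which the codimension in $W$ of $Y\cap\bigcap V_j$ is the sum of the
codimensions. Let $\mf a_1,\dots,\mf a_r$ be ideals of $A=\OO_{X,x}$. Assume that
\begin{enumerate}
\item $\Tor_i^A(\OO_W,A/\mf a_j)=0$ for all $i\geq1$ and all $j$;
\item $\OO_W/\mf a_j\OO_W$ is normally flat along $V_j$ for all $j$, and $A$ is normally flat along $Y$.
\end{enumerate}
Then $\Tor_i^A(\OO_Y,A/\mf a_1\cdots\mf a_r)=0$ for all $i\geq1$.
\end{lemma}

\begin{proof}
Call a complex \emph{discrete} if its homology lies in degree zero. The equations of $Y$ and of the $V_j$ in $W$
together form a regular sequence. So the derived tensor product over $\OO_W$ of $\OO_Y$ with any subfamily of the
$\OO_{V_j}$ is discrete. By Lemma~\ref{normal}(1), we may replace the $\OO_{V_j}$ by the $\OO_W/\mf a_j\OO_W$, one at a
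time. By (1), the derived tensor product over $A$ of $\OO_Y$ with any subfamily of the $A/\mf a_j$ is therefore discrete.

If $K$ and $K\lten A/\mf a$ are discrete, then $K\lten\mf a$ is discrete and its homology injects into that of $K$.
Applying this to $\mf a_1,\dots,\mf a_r$ in turn shows that $\OO_Y\lten\mf a_1\lten\cdots\lten\mf a_r$ is discrete and
injects into $\OO_Y$. In other words, if $K$ is the cone of $\mf a_1\lten\cdots\lten\mf a_r\to A$, then $\OO_Y\lten K$ is
discrete. As $A$ is normally flat along $Y$, Lemma~\ref{normal}(1) shows that $K$ is discrete. Thus
$K\simeq A/\mf a_1\cdots\mf a_r$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Necessity is Lemma~\ref{periodic}(1) and (2). Assume \eqref{orbit-cond}. This condition is unchanged on replacing
$\sigma$ by $\sigma^{-1}$, so it suffices to show that $Z$ is right saturating. Each orbit $O$ is a torsor under a
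quotient of $G$, so Proposition~\ref{proper} applies to it. By \eqref{orbit-cond}, $Z$ does not contain $O$. The
proposition with $r=1$ then shows that a subvariety of $O$ lies in only finitely many $Z_i$. So $Z$ is wandering.

Let $Y$ be a subvariety, with generic point in the orbit $O$, and choose $m$ with $Y\not\subseteq Z_i$ for $i\geq m$.
Let $B$ be the set of pairs $(x,n)$, where $x\in Y\cap O$ is closed and $n\geq m$, such that
$\sTor_1(\OO_Y,\OO_X/\I_{m,n})_x\neq0$. Suppose, for a contradiction, that the points $x$ that occur are dense in $Y$.
Fix an ultrafilter on $B$ that contains $\{(x,n):x\in U\}$ for each dense open $U\subseteq Y$. We use \emph{almost
always} with reference to this ultrafilter. A family of closed points indexed by $B$ has a \emph{limit}, namely the
smallest closed set in which it almost always lies. The limit is a subvariety, and the family almost always lies in any
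given dense open subset of it. The limit of $x$ is $Y$.

We now divide the non-empty set $S=\{i:m\leq i<n,\ x\in Z_i\}$ into clusters. Put $a_1=\min S$, a function on $B$. Given
$a_j$, let $V_j\subseteq Z\cap\overline O$ be the limit of $\sigma^{a_j}(x)$, and choose a constant $b_j\geq1$ with
$V_j\not\subseteq Z_i$ for $i\geq b_j$. If $S$ almost always has an element $\geq a_j+b_j$, let $a_{j+1}$ be the least one.
Otherwise stop.

For fixed $i\geq m$ we almost always have $i\notin S$, and for fixed $i\geq b_j$ we almost always have $a_j+i\notin S$. So
each of $a_1,a_2-a_1,\dots,a_j-a_{j-1}$ almost always exceeds any given bound. By Proposition~\ref{proper}, with $a_0=0$,
the varieties $Y,\sigma^{-a_1}V_1,\dots,\sigma^{-a_j}V_j$ almost always meet properly in $O$ at $x$. Since each $V_i$ has
positive codimension in $\overline O$, the process stops at some $r\leq\dim Y$. Replace $b_r$ by $\min(b_r,n-a_r)$, which
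is almost always constant. Then, almost always,
\[
(\I_{m,n})_x=\mf a_1\cdots\mf a_r,\qquad\text{where }\mf a_j=(\I_{a_j,a_j+b_j})_x.
\]

We check that Lemma~\ref{local} almost always applies, with $W=\overline O$ and the varieties $\sigma^{-a_j}V_j$. Fix
$N\geq\max b_j$ large enough for \eqref{orbit-cond}. Almost always $x\notin Z_i$ for $a_j-N\leq i<a_j$, and then $\mf a_j$ is
the stalk of a translate of $\I_N$. This gives hypothesis~(1). The remaining hypotheses hold as soon as $x$ lies in a fixed
dense open subset of $Y$ and each $\sigma^{a_j}(x)$ lies in a fixed dense open subset of $V_j$. The lemma gives
$\sTor_1(\OO_Y,\OO_X/\I_{m,n})_x=0$, contradicting the definition of $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
In both cases $\sigma$ is numerically trivial, so ample sheaves are $\sigma$-ample. In case (1) the only orbit is $X$, and
\eqref{orbit-cond} is automatic.

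In case (2), let $k_0$ be the field of definition, and let $k_1$ be the algebraic closure of the field generated over $k_0$
by the coordinates of the $d+1$ fixed hyperplanes of $\sigma$. Counting transcendence degrees shows that these hyperplanes
are independent and generic over $k_0$, and that the $d$ ratios of one eigenvalue to the others are algebraically independent
over $k_1$. So $\sigma$ is an element of a torus $G$ as in Assumptions~\ref{group}(b), and the proper orbit closures of $G$ are
the intersections of fixed hyperplanes. By genericity, the local equations of these hyperplanes form a regular sequence on
$\OO_Z$. Hence $Z$ is homologically transverse to each orbit closure.

Let $x$ be a closed point of an orbit $O$, and let $a_1,\dots,a_r$ be the integers $a\in[0,n)$ with $x\in Z_a$. Let $V_j$ be the
smallest subvariety defined over $k_1$ that contains $\sigma^{a_j}(x)$. This point lies in every dense open subset of $V_j$
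that is defined over $k_1$. In particular, $V_j$ is smooth there and $\OO_{\overline O}/\I\OO_{\overline O}$ is normally flat
along $V_j$ there. By the last assertion of Proposition~\ref{proper}, the $\sigma^{-a_j}V_j$ meet properly in $O$.
Lemma~\ref{local}, with $Y=W=\overline O$ and $\mf a_j=(\I^{\sigma^{a_j}})_x$, now gives \eqref{orbit-cond} for every $n$.
\end{proof}

We finish with the example promised in the introduction.

\begin{example}\label{skew}
\emph{Critical transversality of $\{Z_i\}$ does not imply that $R$ is noetherian, even when $Z$ is smooth.}

Let $\operatorname{char}k=0$, and let $\sigma$ be a diagonal automorphism of $\mb P^3$ that generates a dense subgroup of the
diagonal torus. Let $H$ be a coordinate plane, and let $q\in H$ lie on no coordinate line. Choose general lines $\ell$ through
$q$ and $\ell'$ through $\sigma(q)$, and put $Z=\ell\sqcup\ell'$. Then $Z$ misses the coordinate lines and lies in no
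coordinate plane. So $\{Z_i\}$ is critically transverse by \cite[Theorem~1.9]{Si1}, and in particular $Z$ is wandering.

The point $q$ lies on $Z_i$ exactly when $i=0$ or $1$. For $n\geq2$, the stalk $(\I_n)_q$ is therefore the product of the ideals
of the distinct lines $\ell$ and $\sigma^{-1}(\ell')$. In suitable coordinates it is $(u,v)(u,w)$, which needs four generators.
Its image in $\OO_{H,q}$ is the square of the maximal ideal, which needs only three. Hence $\sTor_1(\OO_H,\OO_X/\I_n)\neq0$ for
all $n\geq2$, and $Z$ is not saturating by Lemma~\ref{periodic}(1). Since $\I(2)$ is globally generated, Theorem~\ref{iff} shows
that $R(\mb P^3,Z,\OO(m),\sigma)$ is not noetherian for any $m\geq2$. \qed
\end{example}

\end{document}
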